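\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{An inverse theorem for periodic vanishings of theta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
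Many infinite products have series coefficients that are zero throughout an arithmetic progression. Such results are commonly proved by writing the product as a lattice sum and cancelling its terms in pairs. We show that for large prime moduli this is the only way a vanishing can occur, for a product of any fixed number of theta functions divided by at most one more. Every vanishing comes from a sign-reversing involution of a positive definite theta series or of a Lambert series.

The proof rests on a reciprocity law, valid for any number of denominators, which turns one vanishing progression into identities on the other progressions. We also determine exactly which products of three triple products, or of three quintuple products, have a vanishing progression. Further applications are a converse to the Alladi--Gordon theorem and new identities for the Legendre-$17$ signed partition numbers.
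\end{abstract}

\maketitle

\section{Introduction}

For complex $z\neq0$ and $|q|<1$, let
\[
 [z;q]:=\prod_{n\geq0}(1-zq^{n})(1-z^{-1}q^{n+1}).
\]
Let $m\geq1$, let $p$ be a prime with $p\nmid 6m$, and put $N=mp$. A \emph{theta quotient} is a product
\begin{equation}\label{eq:F}
 F(x)=\prod_{i=1}^{r}[\zeta_ix^{a_i};x^{N}]^{\eps_i}=\sum_{n}A(n)x^{n},
\end{equation}
where $\zeta_i^m=1$, $\eps_i=\pm1$, and $a=(a_1,\ldots,a_r)$ is a vector of integers prime to $p$. The factors with $\eps_i=-1$ are its \emph{denominators}. We say that $F$ \emph{vanishes on} a progression $\cP$ if $A(n)=0$ for all $n\in\cP$. A factor with $p\mid a_i$ would be a series in $x^p$, and would not affect vanishing modulo $p$.

The study of such vanishings goes back to Richmond and Szekeres \cite{RS}. Their examples were placed in infinite families by Andrews and Bressoud \cite{AB}, Alladi and Gordon \cite{AG}, and Mc~Laughlin \cite{McL1}. These families have one numerator and one denominator, and they are treated with Lambert series. A second line of work began with Hirschhorn \cite{Hir}, who showed that
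\[
 [-x;x^5]\,[x;x^{10}]^3 \quad\text{vanishes for}\quad n\equiv2,4\pmod5.
\]
Many products of this kind followed; see, e.g., \cite{Tang,BK,McL2} and the general families of Chern and Tang \cite{CT}. Daniels, Huber, Mc~Laughlin and Ye \cite{DHMY1,DHMY2} treated products of two quintuple products, in the second paper by finding sign-reversing involutions of $\Z^4$ by computer. They also recorded experimental vanishings for three and four factors.

Outside these families lie the Legendre-signed partition numbers, defined by
\[
 \prod_{n\geq1}(1-f(n)x^n)^{-1}=\sum_{n\geq0}\fp(n,f)x^n,\qquad f=\pm\chi,\quad \chi=\left(\tfrac{\cdot}{p}\right).
\]
Daniels found periodic vanishings for $p=5$ \cite{Dan5} and for $p=17$ \cite{Dan17}. In the latter case he proved that
\begin{equation}\label{eq:Dan}
 \fp(n,\chi)=0\quad\text{if $n$ is odd and $1-24n$ is a nonzero fourth power modulo $17$.}
\end{equation}

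All of these results give sufficient conditions for a vanishing. This paper proves a converse, which to our knowledge is the first for products with arbitrarily many factors. To state it, let $e(t)=e^{2\pi it}$, and for $z\in\C^r$ put
\[
 F(x,z)=\prod_{i=1}^r\Big(e\big((\tfrac{a_i}{N}-\tfrac12)z_i\big)\,[\zeta_ie(z_i)x^{a_i};x^N]\Big)^{\eps_i},
\]
\[
 Q(z)=\frac12\sum_{i=1}^r\eps_iz_i^2,\qquad
 \kappa=\sum_{i=1}^r\eps_i\Big(\frac{a_i^2}{2N}-\frac{a_i}{2}+\frac{N}{12}\Big).
\]
For real $z$, let $F_{\cP}(x,z)$ be the part of the series $F(x,z)$ in which the exponent of $x$ lies in $\cP$.

\begin{theorem}\label{thm:main}
Let $p$ be sufficiently large in terms of $r$ and $m$, let $F$ have at most one denominator, and let $\cP$ be a residue class modulo $p$. Then $F$ vanishes on $\cP$ if and only if at least one of the following holds.
\begin{enumerate}
\item There is a rational subspace $V\subset\R^r$, containing an integer vector congruent to $a$ modulo $p$, such that $F(x,z)$ is entire on $V\otimes\C$. Moreover there is a linear map $\sigma:V\to V$ with $\sigma^2=1$ and $Q\circ\sigma=Q$ such that
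\begin{equation}\label{eq:refl}
 F_{\cP}(x,\sigma z)=-F_{\cP}(x,z)\qquad(z\in V).
\end{equation}
\item There is an integer vector $b$, congruent modulo $p$ to a nonzero multiple of $a$, such that $t\mapsto F(x,tb)$ is an elliptic function with at most simple poles. Moreover the Lambert series
\[
 x^{\kappa}F(x)=C+\sum_{\substack{jk>0\\ j\equiv j_0\ (p)}}w(j,k)\,x^{mjk/d}
\]
formed from its residues, as in \eqref{eq:lambert}, is antisymmetric: for one choice of sign, $\cP$ corresponds to the terms with $k\equiv\pm j\pmod p$, and
\[
 w(\pm k,\pm j)=-w(j,k).
\]
\end{enumerate}
If $F$ has no denominator and vanishes on $\cP$, then {\rm(1)} holds with $V$ in a finite set depending only on $r$ and $m$.
\end{theorem}

When $F$ has no denominator, Jacobi's triple product identity writes it as a sum over $\Z^r$. Equation \eqref{eq:refl} then says that the terms belonging to $\cP$, collected according to their projections on $V$, cancel in pairs. If $a$ avoids finitely many hyperplanes modulo $p$ then $V=\R^r$, and vanishing is equivalent to the existence of an affine involution of the kind sought in \cite{DHMY2}.

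The main tool is a reciprocity law that holds for all theta quotients and all $p\nmid6m$. For $\lambda\equiv1\pmod{2m^2}$ prime to $p$, obtain $F_\lambda$ and $\kappa_\lambda$ by replacing $a$ with $\lambda a$, and write
\[
 x^{\kappa_\lambda}F_\lambda(x)=\sum_nA_\lambda(n)x^{n+\kappa}.
\]
This series depends only on $\lambda$ modulo $p$.

\begin{theorem}\label{thm:recip}
Let $M\mid m$, and suppose that $F$ vanishes on $n_0\bmod Mp$ but not on $n_0\bmod M$.
\begin{enumerate}
\item One has $\sum\eps_ia_i^2\equiv0\pmod p$, and $c=n_0+\kappa$ is nonzero modulo $p$.
\item If $n\equiv n_0\pmod M$ and $n+\kappa\equiv c\lambda\mu\pmod p$, then $A_\lambda(n)=-A_\mu(n)$.
\item Let $S$ be the set of $\lambda\in\F_p^\times$ with $A_\lambda(n)=A(n)$ for all $n\equiv n_0\pmod M$. Then $S$ is a group. Within $n_0\bmod M$, the classes modulo $Mp$ on which $F$ vanishes are exactly those with $n+\kappa\in cS$.
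\end{enumerate}
\end{theorem}

Part (3) explains why a coset of a multiplicative subgroup appears in \eqref{eq:Dan}. Our remaining results also need no lower bound on $p$ beyond $p\nmid6m$. The first settles the three-factor problem raised in \cite{DHMY1}.

\begin{theorem}\label{thm:three}
Let $p\geq5$, and let $J(k)$ denote either $[x^k;x^p]$ throughout, or the quintuple product $[x^k;x^p][x^{p+2k};x^{2p}]$ throughout. If $p\nmid a_1a_2a_3$, then $J(a_1)J(a_2)J(a_3)$ vanishes on some class modulo $p$ if and only if $(a_1,a_2,a_3)$ is congruent modulo $p$ to a multiple of some $v\in\Z^3$ with
\[
 v_1^2+v_2^2+v_3^2\in\{p,2p\}.
\]
\end{theorem}

\begin{corollary}\label{cor:AG}
Suppose that $F=[\zeta_1x^{a_1};x^N]/[\zeta_2x^{a_2};x^N]$ is not a monomial. Then $F$ vanishes on some class modulo $p$ if and only if one of $(\zeta_1x^{a_1})^{\pm1}(\zeta_2x^{a_2})^{p-1}$ is an integral power of $x^N$.
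\end{corollary}

The condition here is that of \cite{AG,McL1}, and only its necessity is new.

\begin{corollary}\label{cor:17}
For $\chi=\left(\frac{\cdot}{17}\right)$, one has
\[
 \fp(n,\chi)=\begin{cases}
 \phantom{-}\fp(n,-\chi),& n\equiv3,7,13,31\pmod{34},\\
 -\fp(n,-\chi),& n\equiv1,9,21,23\pmod{34}.
 \end{cases}
\]
\end{corollary}

Several of our tools are familiar. The action of $\mathrm{SL}_2$ on the components of a dissection is used in the study of Ramanujan-type congruences by Radu \cite{Radu} and Raum \cite{Raum}. Theorem \ref{thm:recip}(3) has a precursor in the plus and minus spaces of prime level \cite{BB}, where the subgroup is that of the squares. We also use the theta decomposition of Jacobi forms \cite{EZ} and Kneser's neighbouring lattices \cite{Kne}.

\medskip
\noindent\textbf{The structure of this paper.}
Section \ref{sec:recip} proves Theorem \ref{thm:recip}. Sections \ref{sec:entire} and \ref{sec:pole} recover an involution from the reciprocity law, first without poles and then with them. Section \ref{sec:proof} combines these results to prove Theorem \ref{thm:main}. Sections \ref{sec:three} and \ref{sec:cor} give the applications, and do not use sections \ref{sec:entire}--\ref{sec:proof}.

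\medskip
\noindent\textbf{The scope of this paper.}
The bound on $p$ in Theorem \ref{thm:main} comes from a compactness argument, and we do not compute it. We do not treat the case $p^2\mid N$. With two or more denominators we prove only Theorem \ref{thm:recip}. In particular, the conjecture of \cite{Dan17} on the primes $5$ and $17$, where the number of denominators grows with $p$, is not addressed here.

\section{Notation and Definitions}

We write $e_p(t)=e(t/p)$, and $\|t\|$ is the distance from $t$ to the nearest integer. Throughout, $\tau$ lies in the upper half-plane, $q^E=e(E\tau)$, and $q=x^N$. The \emph{order} $\ord f$ of a series $f$ is its least exponent of $q$, and $\ord0=\infty$.

For real $\alpha$ and $\beta$ let
\[
 \vartheta_{\alpha,\beta}(\tau,z)=q^{(\alpha^2-\alpha+1/6)/2}\,e\big((\alpha-\tfrac12)z\big)\,[e(z+\beta)q^\alpha;q].
\]
By the triple product identity, this is a theta function with characteristics divided by Dedekind's $\eta(\tau)$. One has
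\begin{equation}\label{eq:shift}
 \vartheta_{\alpha+1,\beta}=-e(-\beta)\vartheta_{\alpha,\beta},\qquad
 \vartheta_{1-\alpha,-\beta}(\tau,0)=\vartheta_{\alpha,\beta}(\tau,0).
\end{equation}

\begin{definition}
Let $L$ be a lattice spanning a real vector space $V$, let $L^*=\mathrm{Hom}(L,\Z)$, and let $Q:L\to\Z$ be a quadratic form. Put $B(y,z)=Q(y+z)-Q(y)-Q(z)$. A \emph{Jacobi function} of index $Q$ and level $K$ is a meromorphic function $\phi(\tau,z)$, with $z\in V\otimes\C$, such that
\begin{align}
 \phi(\tau,z+n\tau+n')&=e\big(-Q(n)\tau-B(n,z)\big)\phi(\tau,z) &&(n,n'\in L),\label{eq:J1}\\
 \phi\Big(\gamma\tau,\frac{z}{\gamma_3\tau+\gamma_4}\Big)&=e\Big(\frac{\gamma_3Q(z)}{\gamma_3\tau+\gamma_4}\Big)\phi(\tau,z) &&(\gamma\in\Gamma(K)),\label{eq:J2}
\end{align}
where $(\gamma_3,\gamma_4)$ is the bottom row of $\gamma$.
\end{definition}

Let $\alpha_i,\beta_i\in\frac1m\Z$. By the classical transformation laws of theta functions (see \cite[Ch.~I]{Mum} and \cite[Ch.~2]{KL}),
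\begin{equation}\label{eq:phi}
 \phi(\tau,z)=\prod_{i=1}^r\vartheta_{\alpha_i,\beta_i}(\tau,z_i)^{\eps_i}
\end{equation}
is a Jacobi function on $2m\Z^r$, of index $\frac12\sum\eps_iz_i^2$ and level $24m^2$. Every Jacobi function below is a linear combination of such products, possibly restricted to a rational subspace, and always $p\nmid K$.

For $y\in V$ define
\[
 \phi^{y}(\tau,z)=q^{Q(y)}e(B(y,z))\,\phi(\tau,z+y\tau).
\]
By \eqref{eq:J1} this depends only on $y$ modulo $L$. For the product \eqref{eq:phi}, it is obtained by replacing each $\alpha_i$ with $\alpha_i+y_i$.

Given $F$ as in \eqref{eq:F}, write $\zeta_i=e(\beta_i)$ and $a_i/N=\alpha_i+u_i/p$, where $u\in2m\Z^r$ and $\alpha_i,\beta_i\in\frac1m\Z\cap[0,2m)$. Then $a\equiv mu\pmod p$, and
\begin{equation}\label{eq:link}
 \phi^{u/p}(\tau,z)=x^\kappa F(x,z).
\end{equation}
For fixed $r$ and $m$, only finitely many functions $\phi$ arise in this way.

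\medskip
\noindent\textbf{Some key notation.}
Let $\phi$ be a Jacobi function and let $u\in L$. Unless $\phi$ is entire, we assume that the coordinates of $u$ are prime to $p$, so that the values below are finite.
\begin{enumerate}
\item For $\lambda\in\F_p^\times$, let $f_\lambda=\phi^{\lambda u/p}(\tau,0)$.
\item If the denominator of $pE$ is prime to $p$, the \emph{class} of $q^E$ is the residue of $pE$ in $\F_p$.
\item When $p\mid Q(u)$, let $G(\lambda,\nu)$ be the part of $f_\lambda$ of class $\lambda\nu$.
\end{enumerate}

\section{The reciprocity law; the proof of Theorem \ref{thm:recip}}\label{sec:recip}

For integers $(\lambda,\mu)\not\equiv(0,0)\pmod p$, let
\[
 \Phi(\lambda,\mu)=e\big(Q(u)\lambda(\lambda\tau+\mu)/p^2\big)\,\phi\big(\tau,u(\lambda\tau+\mu)/p\big),
\]
so that $\Phi(\lambda,0)=f_\lambda$. Equations \eqref{eq:J1} and \eqref{eq:J2} give
\begin{align}
 \Phi(\lambda+pk,\mu+pl)&=e_p\big(Q(u)(\lambda l-\mu k)\big)\Phi(\lambda,\mu),\label{eq:per}\\
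 \Phi(v)(\gamma\tau)&=\Phi(v\gamma)(\tau)\qquad(v=(\lambda,\mu),\ \gamma\in\Gamma(K)).\label{eq:equi}
\end{align}
In particular $f_1(\tau+jK)=\Phi(1,jK)$. The exponents of $f_1$ lie in a single coset of $\frac{1}{Kp}\Z$. This splits into $p$ cosets of $\frac1K\Z$, and we call the corresponding parts of $f_1$ its \emph{components}.

\begin{lemma}\label{lem:iso}
If $f_1\neq0$ and one of its components is zero, then $p\mid Q(u)$.
\end{lemma}

\begin{proof}
A zero component is a nontrivial linear relation among the nonzero functions $\Phi(1,jK)$, $0\leq j<p$. Choose $\gamma\in\Gamma(K)$ congruent to $\mathrm{diag}(1+p,1-p)$ modulo $p^2$. By \eqref{eq:per} and \eqref{eq:equi}, the substitution $\tau\mapsto\gamma\tau$ multiplies $\Phi(1,jK)$ by $e_p(-2jKQ(u))$. If $p\nmid Q(u)$ these eigenvalues are distinct, and the functions are linearly independent.
\end{proof}

Suppose now that $p\mid Q(u)$. Then $\Phi$ is a function on $\F_p^2\setminus\{0\}$, and
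\begin{equation}\label{eq:four}
 \Phi(\lambda,\mu)=\sum_{\nu\in\F_p}G(\lambda,\nu)e_p(\mu\nu)\qquad(\lambda\neq0).
\end{equation}
The group $\Gamma(K)$ maps onto $\mathrm{SL}_2(\F_p)$. Hence by \eqref{eq:equi}, a linear relation among the $\Phi(v)$ stays true when an element of $\mathrm{SL}_2(\F_p)$ is applied to the vectors $v$.

\begin{lemma}\label{lem:const}
Let $\Xi$ be a function on $\F_p^2\setminus\{0\}$ satisfying \eqref{eq:equi}. If all exponents of $\Xi(1,0)$ lie in $\frac1K\Z$, then $\Xi(v)$ is independent of $v$.
\end{lemma}

\begin{proof}
The function $\Xi(1,0)$ is fixed by the upper unipotent matrices by hypothesis. It is fixed by the lower ones because they fix $(1,0)$. These matrices generate $\mathrm{SL}_2(\F_p)$.
\end{proof}

\begin{proposition}\label{prop:recip}
Suppose that $f_1\neq0$ and $G(1,c)=0$. Then $c\neq0$, and
\begin{equation}\label{eq:R}
 G(\lambda,\nu)=-G(\nu/c,c\lambda)\qquad(\lambda,\nu\in\F_p^\times).
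\end{equation}
Moreover $S=\{t:f_t=f_1\}$ is a subgroup of $\F_p^\times$, and $G(1,c')=0$ if and only if $c'\in cS$.
\end{proposition}

\begin{proof}
By \eqref{eq:four} we have $\sum_\mu e_p(-c\mu)\Phi(1,\mu)=0$. For $h\in\F_p^\times$ and $y\in\F_p$, apply the matrix with rows $(0,-h)$ and $(1/h,y/h)$, and put $\mu=h\lambda$. This gives
\[
 \sum_{\lambda\in\F_p}e_p(-ch\lambda)\Phi(\lambda,\lambda y-h)=0.
\]
Fix $n\neq0$, multiply by $e_p(-ny)$, and sum over $y$. The term $\lambda=0$ disappears, and \eqref{eq:four} yields
\[
 \sum_{\lambda\neq0}G(\lambda,n/\lambda)\,e_p\big(-h(c\lambda+n/\lambda)\big)=0\qquad\text{for all }h\neq0.
\]
It follows that the sum of $G(\lambda,n/\lambda)$ over the solutions of $c\lambda+n/\lambda=s$ does not depend on $s\in\F_p$. There are only $p-1$ values of $\lambda$, so one of these sums is empty, and all of them are zero.

If $c=0$, this says that $G(\lambda,\nu)=0$ for all $\nu\neq0$, and so $f_1=G(1,0)=0$. Thus $c\neq0$. The solution sets are then $\{\lambda,n/(c\lambda)\}$, and \eqref{eq:R} follows.

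Equation \eqref{eq:R} says that $f_\lambda$ and $-f_\mu$ agree in class $c\lambda\mu$. Now $f_t=f_1$ is equivalent to $\Phi(tv)=\Phi(v)$ for all $v$, so $S$ is a group. If $t\in S$ then $f_1$ and $-f_1$ agree in class $ct$, so $G(1,ct)=0$.

Conversely let $G(1,ct)=0$, so that $t\neq0$. Apply \eqref{eq:R} with $c$ and with $ct$. Both $f_t$ and $f_1$ agree with $-f_\mu$ in class $ct\mu$, for every $\mu\neq0$, so $f_t-f_1$ has only class $0$. By Lemma \ref{lem:const}, $\Phi(tv)-\Phi(v)$ is independent of $v$. Its sum over $v$ is zero, and so $t\in S$.
\end{proof}

\begin{remark}\label{rem:scale}
If $u$ is replaced by a vector in $ku+pL$ with $p\nmid k$, then $f_\lambda$ is replaced by $f_{k\lambda}$, and \eqref{eq:R} holds with $k^2c$ in place of $c$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:recip}]
With $\alpha_i$, $\beta_i$ and $u$ as in \eqref{eq:link}, take
\[
 \phi(\tau,z)=\frac1M\sum_{j=0}^{M-1}e(-jn_0/M)\prod_{i=1}^r\vartheta_{\alpha_i,\beta_i+ja_i/M}(\tau,z_i)^{\eps_i}.
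\]
If $\lambda\equiv1\pmod{2m^2}$, then $\lambda a_i/N$ and $\alpha_i+\lambda u_i/p$ differ by a multiple of $2m$. So by \eqref{eq:shift}, $f_\lambda$ is $x^{\kappa_\lambda}$ times the part of $F_\lambda$ with exponents congruent to $n_0$ modulo $M$.

Lemma \ref{lem:iso} gives $p\mid\sum\eps_ia_i^2$. Hence $\kappa$ has denominator prime to $p$, and $\kappa_\lambda-\kappa\in m\Z$. Thus
\[
 f_\lambda=\sum_{n\equiv n_0\ (M)}A_\lambda(n)x^{n+\kappa}.
\]
The class of $x^{n+\kappa}$ is $(n+\kappa)/m$, and the theorem follows from Proposition \ref{prop:recip}.
\end{proof}

\section{Vanishings of entire Jacobi functions}\label{sec:entire}

\begin{definition}
A sequence of pairs $(p,u)$, with $u\in L$ and $p\to\infty$, is \emph{generic} if for each nonzero $g\in L^*$ one has $p\nmid g(u)$ for all large $p$.
\end{definition}

By Weyl's criterion, along a generic sequence the $p$ points $\lambda u/p$ become equidistributed in $V/L$. Genericity is preserved by the replacement in Remark \ref{rem:scale}.

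\begin{proposition}\label{prop:entire}
Let $\phi\neq0$ be a fixed Jacobi function which is entire in $z$. Let $(p,u)$ run through a generic sequence for which $p\mid Q(u)$ and \eqref{eq:R} holds with some $c=c(p)$. For all large $p$ there is a linear map $\sigma:V\to V$, with $\sigma^2=1$ and $Q\circ\sigma=Q$, such that the part of $\phi^{u/p}(\tau,z)$ of class $c$ changes sign under $z\mapsto\sigma z$.
\end{proposition}

The idea is that \eqref{eq:R} matches short lattice vectors with short lattice vectors, and an integrality condition forces this matching to be linear.

\begin{proof}
By \eqref{eq:J1}, the Fourier coefficients $C_g$ of $\phi$ satisfy
\[
 C_{g+B(n,\cdot)}=q^{g(n)+Q(n)}C_g\qquad(g\in L^*,\ n\in L).
\]
Convergence forces $Q(n)>0$ unless $B(n,\cdot)=0$. In the latter case $g(n)=0$ whenever $C_g\neq0$. Thus $\phi$ is a function on the quotient of $V$ by the radical of $B$, where $Q$ is positive definite. The image of our sequence there is generic, and an involution of the quotient lifts to $V$ by choosing a complement. If the quotient is zero then $\phi^{u/p}$ has only class $0$, and we take $\sigma=1$. So we may assume that $Q$ is positive definite and $V\neq0$.

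Write $|y|=Q(y)^{1/2}$, and let $L^\#$ be the dual of $L$ with respect to $B$. The recurrence for $C_g$ gives
\[
 \phi(\tau,z)=\sum_{n\in L^\#}h_nq^{Q(n)}e(B(n,z)),
\]
where the series $h_n$ depends only on $n$ modulo $L$. Put
\[
 \Lambda=L^\#+\Z u/p,\qquad \Lambda_1=L+\Z u/p.
\]
For $y=n+\lambda u/p\in\Lambda$, with $n\in L^\#$ and $\lambda\in\Z$, define
\[
 w(y)=h_n,\qquad \lambda(y)=\lambda\bmod p,\qquad \nu(y)=\lambda Q(u)/p+B(u,n)\bmod p.
\]
These are well defined for large $p$, since $u\notin pL^\#$. The maps $\lambda$ and $\nu$ are additive, and $w$ is $\Lambda_1$-periodic. Fix $D$ with $DL^\#\subset L$ and $DQ(L^\#)\subset\Z$. Then
\begin{equation}\label{eq:int}
 Q(y)\equiv\lambda(y)\nu(y)/p\pmod{D^{-1}\Z}.
\end{equation}

Let $W(y,\lambda,\nu)=w(y)$ if $y\in\Lambda$ and $(\lambda(y),\nu(y))=(\lambda,\nu)$, and let $W(y,\lambda,\nu)=0$ otherwise. For $\lambda\neq0$, the part of $\phi^{\lambda u/p}$ of class $\lambda\nu$ is
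\begin{equation}\label{eq:W}
 \sum_{y}W(y,\lambda,\nu)\,q^{Q(y)}e(B(y,z)).
\end{equation}
Put $\delta=1/(10\sqrt D)$. By \eqref{eq:int},
\begin{equation}\label{eq:sep}
 |y|\geq10\delta\quad\text{for every nonzero $y\in\Lambda$ with $\lambda(y)\nu(y)=0$.}
\end{equation}
On the other hand, the covering radius of $\Lambda_1$ tends to $0$ by genericity.

\smallskip
\emph{Step 1: the construction of $\sigma$.} Consider the group
\[
 \Gamma=\{(y,y')\in\Lambda^2:\ \nu(y)=c\lambda(y'),\ \nu(y')=c\lambda(y)\}.
\]
By \eqref{eq:int}, $Q(y)-Q(y')\in D^{-1}\Z$ on $\Gamma$. Call $(y,y')\in\Gamma$ \emph{short} if $|y|,|y'|\leq2\delta$. The form $Q(y)-Q(y')$ vanishes on short elements and on sums of two of them, and hence on their real span. That span is therefore the graph of an isometry $\sigma$ defined on a subspace of $V$.

Let $E$ be the least order of any $w(y)$. Take $y\in\Lambda$ with $\ord w(y)=E$ and $0<|y|\leq\delta$. By \eqref{eq:sep} we have $\lambda(y)\nu(y)\neq0$, and every other point with the same values of $\lambda$ and $\nu$ has length at least $9\delta$. Thus $G(\lambda(y),\nu(y))$ has order exactly $E+Q(y)$. By \eqref{eq:R} and \eqref{eq:W}, there is then a $y'$ with $(y,y')\in\Gamma$ and $|y'|\leq|y|$.

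For large $p$, every $v\in\Lambda_1$ with $|v|\leq\delta/2$ is a difference of two such points $y$. So it is the first entry of a short element of $\Gamma$. These $v$ generate $\Lambda_1$, because its covering radius is small. Hence $\sigma$ is defined on all of $V$, and
\begin{equation}\label{eq:graph}
 (v,\sigma v)\in\Gamma\qquad(v\in\Lambda_1).
\end{equation}
The set of short elements is stable under exchanging the two entries, so $\sigma^2=1$.

\smallskip
\emph{Step 2: $\sigma$ reverses the weights.} Let
\[
 \Delta(y,\lambda,\nu)=W(y,\lambda,\nu)+W(\sigma y,\nu/c,c\lambda).
\]
Equation \eqref{eq:R} states that
\begin{equation}\label{eq:Delta}
 \sum_y\Delta(y,\lambda,\nu)q^{Q(y)}=0\qquad(\lambda\nu\neq0).
\end{equation}
If $v\in D\Lambda_1$ then $\sigma v\in D\Lambda\subset\Lambda_1$. So by \eqref{eq:graph}, $\Delta$ is invariant under translation by $(v,\lambda(v),\nu(v))$.

Suppose that $\Delta\neq0$, and choose $(y_0,\lambda,\nu)$ at which its order is least. The support of $\Delta(\cdot,\lambda,\nu)$ lies in the union of two $10\delta$-separated sets. It therefore contains at most one point $y_1\neq y_0$ with $|y_1-y_0|<5\delta$.

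The covering radius of $D\Lambda_1$ tends to $0$. After a translation we may thus assume that $0<|y_0|\leq\delta$, and also that $B(y_0,y_1-y_0)>0$ if $y_1$ exists. Now $y_0$ is the unique shortest point of the support, so its term in \eqref{eq:Delta} has smaller order than every other term. But $\lambda\nu\neq0$, by \eqref{eq:sep} applied to $y_0$ or to $\sigma y_0$. This contradicts \eqref{eq:Delta}.

Hence $W(\sigma y,1,c)=-W(y,1,c)$ for all $y$, and the result follows from \eqref{eq:W}.
\end{proof}

\section{Some lemmata on quotients with a pole}\label{sec:pole}

In this section $\phi$ is a fixed product \eqref{eq:phi} whose only denominator is the $r$-th factor. We restrict it to a rational subspace $V$ on which it is not entire, and put $L=V\cap2m\Z^r$. The pairs $(p,u)$ run through a generic sequence in $L$ for which $p\nmid u_1\cdots u_r$, $p\mid Q(u)$, and \eqref{eq:R} holds.

Here $|\cdot|$ is the Euclidean norm, and implied constants do not depend on $p$. The letter $\ell$ denotes a fixed positive integer multiple of the linear form $mz_r$.

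\subsection{Terms of bounded height}

Let $y\in V$ with $\alpha_r+y_r\notin\Z$. Multiplying out the product $\phi^y$ gives a linear combination of monomials
\begin{equation}\label{eq:mono}
 q^{Q(y)+g(y)+T}\,e\big(B(y,z)+g(z)\big)\qquad(g\in L^*,\ T\in\tfrac1K\Z).
\end{equation}
The coefficients depend on $y$ only through the integer part of $\alpha_r+y_r$. Among the geometric series involved, at most one has a ratio with exponent below $\frac12$, and that exponent is $\|\alpha_r+y_r\|$. So for $y$ in a bounded set, the number of monomials with exponent at most $H$ is
\begin{equation}\label{eq:count}
 \ll_H\|\alpha_r+y_r\|^{-1}\ll\|\ell(y)\|^{-1},
\end{equation}
and their forms $g$ have size bounded in the same way.

Put $\omega=u/p$. If $y\in\lambda\omega+L$, then \eqref{eq:mono} contributes to $G(\lambda,\nu)$, where
\begin{equation}\label{eq:nu}
 \nu/p\equiv B(\omega,y)+g(\omega)-\lambda Q(\omega)\pmod1.
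\end{equation}
A \emph{term of height $E$} is a triple $(\lambda,\nu,E)$ such that $q^E$ occurs in $G(\lambda,\nu)$. By \eqref{eq:R}, the map $(\lambda,\nu,E)\mapsto(\nu/c,c\lambda,E)$ permutes the terms with $\nu\neq0$.

\begin{lemma}\label{lem:small}
After passing to a subsequence, choosing $\ell$ suitably, and replacing $u$ as in Remark \ref{rem:scale}, one has
\begin{equation}\label{eq:small}
 |u|=o(p),\qquad c\equiv\ell(u)\pmod p,\qquad Q(u)=\rho\,p\,\ell(u),
\end{equation}
where $\rho$ is a fixed rational number.
\end{lemma}

\begin{proof}
Taking $k=\ell(u)/c$ in Remark \ref{rem:scale}, we may assume that $c\equiv\ell(u)$. We may also assume that $\omega$ is bounded and tends to a limit $\omega_\infty$. The permutation of terms and \eqref{eq:count} give
\begin{equation}\label{eq:upper}
 \sum_{E\leq H}\|\nu/p\|\leq\sum_{E\leq H}\|\ell(\lambda\omega)\|\ll_Hp,
\end{equation}
where both sums run over the terms of height at most $H$. We compare this with the many terms produced by the pole.

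Since $\phi$ is not entire, it has a pole along some set $Z=1$, where $Z=e(z_r+\beta_r)q^{\alpha_r+n_0}$ and $n_0\in\Z$. Write $\phi=P/(1-Z)$ and $\xi(y)=y_r+\alpha_r+n_0$. The function $P$ has a single expansion valid for $|\xi|<1$. Collect its monomials into groups $q^Te(g(z))P_0(Z)$, where each $P_0$ is a Laurent polynomial. Some $P_0(1)$ is nonzero, since otherwise $P$ would vanish on $Z=1$. Hence there are $g_0$ and $T_0$ such that, for $0<\xi<1$, the expansion of $\phi$ contains
\[
 q^{T_0}e(g_0(z))Z^j\qquad\text{for every }j\geq0.
\]

Let $U$ be the half $\xi>0$ of a small ball in $V$ centred on the hyperplane $\xi=0$. Fix $n\in L$ with $n_r=0$. For small $\delta>0$, let $I_\delta$ be the set of pairs $(y,j)$ with
\[
 y\in U\cap(\lambda\omega+L)\ \text{ for some }\lambda\in\F_p^\times,\qquad \xi(y)\geq\delta,\qquad 0\leq j\leq1/\xi(y).
\]
By equidistribution, $\#I_\delta\asymp p\log(1/\delta)$ once $p$ is large in terms of $\delta$.

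Each pair gives a monomial of $\phi^{y+n}$ whose exponent is bounded independently of $\delta$. For fixed $\delta$, all monomials of such exponents have $g$ in a finite set. By genericity, distinct $g$ in this set give distinct $\nu$ for large $p$. So our monomials are not cancelled, and they give distinct terms. By \eqref{eq:nu} and \eqref{eq:upper},
\begin{equation}\label{eq:star}
 \limsup_{p\to\infty}\frac1p\sum_{(y,j)\in I_\delta}\big\|B(\omega,y+n)+g_0(\omega)+j\omega_r-\lambda Q(\omega)\big\|\ll_n1,
\end{equation}
uniformly in $\delta$.

Compare $j$ with $j+1$, and $n$ with $0$, by the triangle inequality, and let $\delta\to0$. This shows that $\|\omega_r\|\to0$ and $\|B(\omega,n)\|\to0$. The form $Q$ is positive definite on $z_r=0$, so the rational forms $z_r$ and $B(\cdot,n)$ span the dual of $V$. Hence $D\omega_\infty\in L$ for some $D\geq1$. Replace $u$ by $Du-pD\omega_\infty$, and $\ell$ by $D\ell$. Then $\omega\to0$, and we still have $c\equiv\ell(u)$.

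The bound \eqref{eq:star} applies to the new sequence. With the integer $t=Q(u)/p=o(p)$, it gives
\begin{equation}\label{eq:star2}
 \limsup_{p\to\infty}\frac1p\sum_{(y,j)\in I_\delta}\|\lambda t/p\|\ll1.
\end{equation}
Suppose that no fixed $g\in L^*$ satisfies $g(u)\equiv t\pmod p$ infinitely often. Then
\[
 \frac1p\sum_\lambda h(\lambda\omega)e_p(\lambda t)\to0
\]
for every trigonometric polynomial $h$ on $V/L$, and hence for every Riemann integrable $h$. Since $2\pi\|\theta\|\geq1-\cos2\pi\theta$, the left side of \eqref{eq:star2} is then $\gg\log(1/\delta)$, a contradiction.

So along a subsequence $t\equiv g(u)$ for a fixed $g$. Both sides are $o(p)$, so they are equal. Now \eqref{eq:star2} implies that
\[
 \int_U\frac{\|g(y)\|}{\xi(y)}\,dy<\infty.
\]
Thus $g$ takes integer values on an open part of the hyperplane $\xi=0$. It follows that $g=\rho\ell$ with $\rho$ rational.
\end{proof}

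For the rest of this section we assume \eqref{eq:small}, and we put
\[
 \Psi(t)=\phi(\tau,tu),\qquad d=|\ell(u)|.
\]
Then $0<d=o(p)$ and $c\equiv\pm d$. The poles of $\Psi$ are simple and lie in $\frac1d(\Z\tau+\Z)$.

\subsection{The case $\rho\neq0$}

\begin{lemma}\label{lem:entire}
If $\rho\neq0$, then $\rho=\pm1$, and $\Psi$ is entire for all large $p$.
\end{lemma}

\begin{proof}
Attach to a term the point $(X,Y)=(c\lambda/p,\nu/p)$ of $(\R/\Z)^2$. The permutation of terms exchanges $X$ and $Y$. Write $\rho=\rho_1/\rho_2$ in lowest terms, and let $(X,Y)$ now be a limit of such points, for terms of bounded height as $p\to\infty$. If $X\neq0$, then the forms $g$ in \eqref{eq:nu} are bounded, by \eqref{eq:count}. Since $\omega\to0$, we obtain the first of the implications
\begin{equation}\label{eq:XY}
 X\neq0\ \Rightarrow\ \rho_1X+\rho_2Y=0,\qquad Y\neq0\ \Rightarrow\ \rho_2X+\rho_1Y=0.
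\end{equation}
The second follows by symmetry.

Each $f_\lambda$ is a product of bounded order, so some limit has $X$ irrational. Then $Y\neq0$ and $(\rho_1^2-\rho_2^2)X=0$, so $\rho=\pm1$. Now \eqref{eq:XY} shows that $(0,\frac14)$ is not a limit. We show that it would be one if $\Psi$ had a pole for infinitely many $p$.

Let the pole lie on the line $t_0\tau+\R$, so that $dt_0\in\Z$. Let $\alpha_i'$ be the fractional part of $\alpha_i+t_0u_i$, so that $\alpha_r'=0$. With $Z=e(t)$, equation \eqref{eq:shift} shows that $\phi^{t_0u}(\tau,tu)$ is a nonzero constant times
\[
 q^{E_0}Z^{j_0}\prod_{i=1}^r[e(\beta_i)q^{\alpha_i'}Z^{u_i};q]^{\eps_i}=q^{E_0}Z^{j_0}\sum_{s\geq0}q^sR_s(Z).
\]
Here $E_0=O(1)$ and $j_0=O(|u|)$. Each $R_s$ is a Laurent polynomial with exponents $O((1+s)|u|)$, divided by $1-e(\beta_r)Z^{u_r}$.

The function $R_0$ is the product of the factors not involving $q$, so it has a pole on $|Z|=1$. Thus in its expansion about $Z=0$, beyond degree $O(|u|)$, there are no $|u_r|$ consecutive zero coefficients. In particular this expansion contains a power $Z^j$ with $j=p/4+o(p)$.

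Choose $\lambda$ such that $\theta=\lambda/p-t_0$ lies in $(0,1/p]$. Then $c\lambda/p\equiv\pm d\theta\pmod1$, which is nonzero and tends to $0$. We obtain $f_\lambda$ by setting $Z=q^\theta$ above and multiplying by $q^{\theta^2Q(u)}$. By \eqref{eq:nu}, a monomial $q^sZ^{j'}$ of the sum contributes to $G(\lambda,\nu)$ with
\[
 \nu\equiv j'+j_0+2\theta Q(u)-\lambda Q(u)/p\equiv j'+j_1\pmod p.
\]
Here $j_1=o(p)$, because $Q(u)=\pm pd$.

Suppose that $q^sZ^{j'}$ gives the same power of $q$ as $Z^j$. Then $j'\equiv j\pmod p$ and $s+j'\theta=j\theta$. Since $j'\geq-O((1+s)|u|)$, this forces $s\leq1$ and $-o(p)\leq j'\leq j$, and so $j'=j$. Thus $Z^j$ is not cancelled. It gives a term of bounded height whose point tends to $(0,\frac14)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rankone}
Let $\rho\neq0$, let $p$ be large, and let $\lambda\in\F_p^\times$. Then the part of $\phi^{\lambda\omega}(\tau,tu)$ of class $c\lambda^2$ is an odd function of $t$, possibly zero.
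\end{lemma}

\begin{proof}
The function $\Psi$ is entire and nonzero, so its index is not negative. Hence $Q(u)=pd$, and
\[
 \Psi(t)=\sum_{n\in\Z}h_nq^{n^2/(4pd)}e(nt),
\]
where $h_n$ has period $2pd$. Let $h(j,n)$ be the value of $h$ at an index congruent to $j$ modulo $p$ and to $n$ modulo $2d$. The part of $\phi^{\lambda\omega}(\tau,tu)$ of class $\lambda\nu$ is
\begin{equation}\label{eq:one}
 \sum_{n\equiv\nu+d\lambda\ (p)}h(\nu-d\lambda,n)\,q^{n^2/(4pd)}e(nt).
\end{equation}

With the sign given by $c\equiv\pm d$, put $\Delta(j,n)=h(j,n)+h(\mp j,\pm n)$. Equation \eqref{eq:R} states that
\[
 \sum_{n\equiv n_1\ (p)}\Delta(j,n)q^{n^2/(4pd)}=0\qquad(n_1\not\equiv j,-j\bmod p).
\]
Suppose that $\Delta(j,\cdot)\neq0$. It has period $2d$, so we may choose an admissible $n_1\in[1,6d]$ at which its order is least. When $p>12d$, the term $n=n_1$ has smaller order than all the others, a contradiction. So $\Delta=0$.

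Now take $\nu=c\lambda$ in \eqref{eq:one}. If $c\equiv d$, the coefficients are $h(0,n)=0$. If $c\equiv-d$, the sum runs over $p\mid n$, and its coefficients are odd in $n$.
\end{proof}

\begin{remark}
This mechanism does occur. Let $b_1^2+\cdots+b_{r-1}^2=p+1$ and $p\nmid kb_1\cdots b_{r-1}$. The entire function $\prod_i\vartheta_{0,0}(\tau,b_it)/\vartheta_{0,0}(\tau,t)$ has an expansion $\sum h_nq^{n^2/(2p)}e(nt)$ over $n\in\Z+\frac12$, with $h_{n+p}=-h_n$. At $t=k\tau/p$, the terms with $n+k\in p(\Z+\frac12)$ cancel in pairs. Hence
\[
 [x^{kb_1};x^p]\cdots[x^{kb_{r-1}};x^p]\big/[x^k;x^p]
\]
vanishes on a class modulo $p$.
\end{remark}

\subsection{The case $\rho=0$}

Here $Q(u)=0$, so $\Psi$ is elliptic with periods $1$ and $\tau$. Let
\[
 R(n,k)=-2\pi i\sum_{n'=0}^{d-1}e(-kn'/d)\Res_{t=(n'-n\tau)/d}\Psi(t).
\]
This is a series in $q$ of class $0$, and it has period $d$ in both $n$ and $k$.

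Consider the $k$-th Fourier coefficient of $\Psi$ on a horizontal line. When the line moves upward across $-n\tau/d$, the coefficient increases by $R(n,k)q^{nk/d}$. By periodicity, it tends to $0$ as the line descends if $k>0$, and as the line ascends if $k<0$. Evaluate the Fourier series at $t=\lambda\tau/p$, and put $j=pn+d\lambda$. This gives the Lambert series
\begin{equation}\label{eq:lambert}
 f_\lambda=C+\sum_{\substack{jk>0\\ j\equiv d\lambda\ (p)}}w(j,k)\,q^{jk/(dp)},\qquad w(j,k)=\sgn(k)R(\bar pj,k),
\end{equation}
where $p\bar p\equiv1\pmod d$. The zeroth Fourier coefficient $C$ is a series of class $0$. For $\nu\neq0$, the terms with $k\equiv\nu\pmod p$ make up $G(\lambda,\nu)$.

\begin{lemma}\label{lem:lambert}
Let $\rho=0$ and $c\equiv\pm d$. For large $p$ one has $w(\pm k,\pm j)=-w(j,k)$ whenever $jk>0$. The part of \eqref{eq:lambert} of class $c\lambda^2$ consists of the terms with $k\equiv\pm j\pmod p$.
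\end{lemma}

\begin{proof}
The second claim is immediate. For the first, put $\Delta(j,k)=w(j,k)+w(\pm k,\pm j)$. By \eqref{eq:R},
\[
 \sum_{\substack{jk>0\\ (j,k)\equiv(j_1,k_1)\ (p)}}\Delta(j,k)\,q^{jk/(dp)}=0\qquad(p\nmid j_1k_1).
\]
The function $\sgn(k)\Delta(j,k)$ depends only on $j$ and $k$ modulo $d$. If it is not zero, choose $j_1,k_1\in[1,d]$ at which its order is least. When $p>2d$, every other pair in the sum has $jk>j_1k_1$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

If (1) holds, then setting $z=0$ shows that $F$ vanishes on $\cP$. If (2) holds, then $(j,k)\mapsto\pm(k,j)$ permutes the terms belonging to $\cP$ and reverses their signs.

For the converse and the final assertion, enumerate the rational subspaces of $\R^r$ as $V_1,V_2,\ldots$, and suppose that the theorem fails for some $r$ and $m$. Then for every $n$ there is a quotient $F$, with $p>n$, which vanishes on a class $\cP$ and is of one of two kinds. Either it has one denominator and satisfies neither (1) nor (2), or it has no denominator and (1) fails for each of $V_1,\ldots,V_n$.

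Passing to a subsequence, we may assume that the function $\phi$ in \eqref{eq:link} is always the same. Choose a rational subspace $V$ of least dimension such that $L=V\cap2m\Z^r$ contains a vector congruent to $u$ modulo $p$ for infinitely many members of the sequence. Keep those members, and replace $u$ by that vector. This does not change $\phi^{u/p}$.

The resulting sequence is generic in $L$. Indeed, if $g\in L^*$ is primitive and $p\mid g(u)$, then $u\in\ker g+pL$. By the choice of $V$, this happens only finitely often for each $g$.

By Lemma \ref{lem:iso} and Proposition \ref{prop:recip}, we have $p\mid Q(u)$, and \eqref{eq:R} holds with $c$ the class of $x^{n+\kappa}$ for $n\in\cP$. If $\phi$ is entire on $V\otimes\C$, then Proposition \ref{prop:entire} gives (1), with this fixed $V$, for all large $p$. This covers the case of no denominator.

Otherwise section \ref{sec:pole} applies. Let $b$ be the vector that replaces $u$ in Lemma \ref{lem:small}, and choose $\lambda$ with $u\in\lambda b+pL$. Then
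\[
 x^\kappa F(x,tb)=\phi^{\lambda b/p}(\tau,tb).
\]
By Remark \ref{rem:scale}, $\cP$ corresponds to the class $c\lambda^2$, where $c$ is now the constant attached to $b$. If $\rho\neq0$, Lemmata \ref{lem:entire} and \ref{lem:rankone} give (1) for the line $\R b$ and $\sigma=-1$. If $\rho=0$, Lemma \ref{lem:lambert} gives (2). Each case contradicts the choice of the sequence, and the proof is complete. \qed

\section{Products of three factors; the proof of Theorem \ref{thm:three}}\label{sec:three}

For triple products, let $h=8$ and let $\psi$ be the nonprincipal character modulo $4$. For quintuple products, let $h=24$ and let $\psi$ be the nonprincipal character modulo $6$. In both cases $\psi$ is odd. For a vector $y$ put $\psi(y)=\prod_i\psi(y_i)$, and for $b\in\Z^3$ let
\[
 \Theta_b=\sum_{y\equiv b\ (p)}\psi(y)\,x^{y\cdot y/(hp)}.
\]
For $b=ha/4$, the triple and quintuple product identities give
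\begin{equation}\label{eq:Theta}
 \Theta_b=\pm\prod_{i}\Big(x^{(b_i-p)^2/(hp)}J(a_i)\prod_{n\geq1}(1-x^{pn})\Big).
\end{equation}

Take $q=x^p$ and $hu\equiv b\pmod p$. Up to a common sign, the series $\eta^{-3}\Theta_{\lambda b}$ are the functions $f_\lambda$ attached to the entire Jacobi function
\[
 \eta^{-3}\sum_{n\in\Z^3}\psi(n)q^{n\cdot n/h}e(2n\cdot z).
\]
This is a constant times the product of the $\vartheta_{0,0}(\tau,4z_i)$, or of the $\vartheta_{0,0}(\tau,8z_i)/\vartheta_{0,1/2}(\tau,4z_i)$. So section \ref{sec:recip} applies with $K=96$. We extend $\psi$ to $\Z[1/p]$ by reduction modulo $12$.

\begin{lemma}\label{lem:sign}
For every $\sigma\in\mathrm O_3(\Z[1/p])$ there is a sign $\sg(\sigma)$ with $\psi\circ\sigma=\sg(\sigma)\psi$. Moreover $\sg(-\sigma)=-\sg(\sigma)$.
\end{lemma}

\begin{proof}
The vectors $y$ with odd entries are characterized by $y\cdot n\equiv n\cdot n\pmod2$ for all $n$, so $\sigma$ permutes them. When $h=8$, the rule $\psi(y+2n)=(-1)^{n\cdot n}\psi(y)$ determines $\psi$ on these vectors up to sign, and $\psi\circ\sigma$ obeys the same rule. When $h=24$, note that the only vectors of norm $1$ in $\F_3^3$ are the signed coordinate vectors. So $\sigma$ is a signed permutation modulo $3$, and the first claim follows. The second holds because $\psi(-y)=-\psi(y)$.
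\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $\sigma_v$ denote the reflection in the plane orthogonal to $v$.

First suppose that $b\equiv kv\pmod p$, where $v\cdot v=tp$ and $t\in\{1,2\}$. For $y\equiv b\pmod p$ put $j=v\cdot y/p\in\Z$. Then
\[
 y\cdot y/p\equiv2kj-k^2t\pmod p,\qquad \sigma_vy=y-(2j/t)v.
\]
So the classes of exponents correspond to the residues of $j$ modulo $p$. The map $\sigma_v$ permutes the $y\equiv b$ with $j\equiv0$, and $-\sigma_v$ permutes those with $j\equiv kt$. By Lemma \ref{lem:sign} one of these maps reverses $\psi$, and the corresponding component is zero.

Conversely, suppose that a component is zero. By Lemma \ref{lem:iso} we have $p\mid b\cdot b$, and after changing $b$ modulo $p$ we may assume that $p^2\mid b\cdot b$. Let $c$ be the vanishing class. On $\Lambda=\Z b+p\Z^3$, define homomorphisms to $\F_p$ by
\[
 \lambda(y)=\lambda,\qquad\nu(y)=2\,b\cdot n/h\qquad(y=\lambda b+pn).
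\]
Then $x^{y\cdot y/(hp)}$ has class $\lambda(y)\nu(y)$.

Let $\Lambda'=\ker\nu$. Like $p\Z^3$ it has index $p$ in $\Lambda$, and its inner products are divisible by $p^2$. So the Kneser neighbour $p^{-1}\Lambda'$ is an integral unimodular lattice of rank $3$, and is therefore isometric to $\Z^3$ \cite{Kne}. Choose an orthogonal $\sigma$ with $\sigma\Lambda'=p\Z^3$. The matrix $p\sigma$ is integral, because $p^2\Z^3\subset\Lambda'$. The matrix $\sigma$ is not, because $\Lambda'\neq p\Z^3$.

Take $y_0\in p\Z^3$ with $\nu(y_0)=c$, and put $b'=\sigma y_0$. Then $p^2\mid b'\cdot b'$, and $\sigma$ maps the set $\nu=c$ onto $b'+p\Z^3$. Apart from terms of class $0$, equation \eqref{eq:R} gives
\[
 \sg(\sigma)\Theta_{b'}=\eta^3\sum_{\lambda\neq0}G(\lambda,c)=-\eta^3\sum_{\lambda\neq0}G(1,c\lambda)=-\Theta_b,
\]
where $G$ is normalized by $f_\lambda=\eta^{-3}\Theta_{\lambda b}$. By Lemma \ref{lem:const}, $\Theta_{\lambda b}+\sg(\sigma)\Theta_{\lambda b'}$ is independent of $\lambda$. It is odd in $\lambda$, and so it is zero.

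In particular $\Theta_{b'}\neq0$, so the entries of $b'$ are prime to $p$. For even $n$ prime to $p$, the exponent of $1-x^n$ in \eqref{eq:Theta} counts the $i$ with $a_i\equiv\pm n\pmod p$. Hence $b'$ is a signed permutation of $b$ modulo $p$. Absorbing this permutation into $\sigma$, we may assume that $b'\equiv b$.

Now $\sigma\Lambda=\Lambda$ and $\lambda(\sigma y)=\nu(y)/c$. Since $\sigma$ preserves $\lambda\nu$, we also have $\nu(\sigma y)=c\lambda(y)$, first when $\nu(y)\neq0$ and then always by additivity. Thus $\sigma^2$ preserves $\lambda$, so it is a signed permutation fixing $b$ modulo $p$.

The entries of $b$ are nonzero modulo $p$. They are not all equal up to sign, since $p\mid b\cdot b$ and $p\neq3$. So $\sigma^2$ is the identity or a reflection, and it is the identity because its determinant is $1$. Therefore $\sigma=\pm\sigma_v$ with $v$ primitive. As $p\sigma_v$ is integral and $\sigma_v$ is not, $v\cdot v\in\{p,2p\}$. Finally $b\in\Lambda'=\sigma(p\Z^3)\subset\Z v+p\Z^3$.
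\end{proof}

\begin{remark}
These arguments prove the vanishings for quintuple products found experimentally in \cite{DHMY1,DHMY2} for $p=19$, $31$ and $41$. In the table, $v=a$ and $v'=(1,1,-1,0)$.
\[
\begin{array}{c|c|c|c|c}
 p & a & \text{involution} & t & \text{vanishing classes}\\ \hline
 19 & (2,3,5) & -\sigma_v & 7 & 5,\ 4,\ 16\\
 31 & (1,5,6) & -\sigma_v & 5 & 6,\ 18,\ 16\\
 41 & (1,4,5,9) & \sigma_v\sigma_{v'} & 9 & 21,\ 26,\ 30,\ 25
\end{array}
\]
The involution gives the first class in each row. In the last row it has entries in $\frac1{41}\Z$, reduces modulo $3$ to $y\mapsto(-y_1,y_3,y_2,y_4)$, and permutes the $y\equiv6v\pmod{41}$ with $41^2\mid v\cdot y$. In each row, multiplication by $t$ permutes the entries of $a$ modulo $p$ with two changes of sign. So $t\in S$, and Proposition \ref{prop:recip} gives the other classes.
\end{remark}

\section{The proofs of Corollaries \ref{cor:AG} and \ref{cor:17}}\label{sec:cor}

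\begin{proof}[Proof of Corollary \ref{cor:AG}]
By Theorem \ref{thm:recip}, a vanishing implies $a_1\equiv\pm a_2\pmod p$. The stated condition implies this too. Inverting the argument of a factor, or multiplying it by $q$, changes $F$ only by a monomial. So we may assume that $a_1\equiv a_2\pmod p$ and $0<a_2<N$.

Put $Z=\zeta_2x^{a_2}$ and $Y=\zeta_1x^{a_1}/Z$. Then $Y$ is a monomial in $x^p$. It is not a power of $q$, because $F$ is not a monomial. As in \cite{AB,AG,McL1}, we use the following case of Ramanujan's ${}_1\psi_1$ sum:
\[
 \sum_{n\in\Z}\frac{Z^n}{1-Yq^n}=\frac{[YZ;q]}{[Y;q][Z;q]}\prod_{n\geq1}(1-q^n)^2\qquad(|q|<|Z|<1).
\]
The right side is $F$ times a nonzero series in $x^p$. Its components are the subsums over $n\equiv j\pmod p$. By the same identity, each of these is a nonzero series times $[Yq^jZ^p;q^p]$. So some component is zero if and only if $YZ^p$ is a power of $q$.
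\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:17}]
The generating function of $\fp(n,\chi)$ is
\[
 F(x)=\prod_{a=1}^{16}[\chi(a)x^a;x^{34}]^{-1},
\]
for which $\kappa=2/3\equiv-1/24\pmod{17}$. For $\lambda$ prime to $34$, multiplication by $\lambda$ permutes the pairs $\pm a$ modulo $34$. So \eqref{eq:shift} gives $A_\lambda(n)=\pm\fp(n,\chi(\lambda)\chi)$, with a sign depending only on $\lambda$.

By \eqref{eq:Dan}, Theorem \ref{thm:recip} applies with $m=M=2$ and $c=-t/24$, for every nonzero fourth power $t$. Fix a quadratic nonresidue $\mu$. If $n$ is odd and $1-24n\equiv t\mu\pmod{17}$, then
\[
 \fp(n,\chi)=-A_\mu(n)=\pm\fp(n,-\chi),
\]
with a sign depending only on $\mu$. The choice $\mu=3$ covers $n\equiv3,7,13,31\pmod{34}$, and $\mu=6$ covers $n\equiv1,9,21,23\pmod{34}$. The two signs are determined by $\fp(3,\pm\chi)=1$ and $\fp(1,\pm\chi)=\pm1$.
\end{proof}

\end{document}
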